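\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[The parabolic Poincar\'e problem]{A short proof of $W^{2,1}_p$ solvability for the parabolic Poincar\'e problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge3$, be a bounded domain with outer unit normal $\nu$, and let $\ell$ be a vector field on its boundary. Prescribing $\partial u/\partial\ell$ for a second order elliptic or parabolic equation gives an \emph{oblique derivative problem}. It is \emph{regular} if $\gamma=\ell\cdot\nu$ has no zeros. If $\gamma$ vanishes on a nonempty set $E$, one speaks of the \emph{Poincar\'e problem}. Solutions may then lose a derivative near $E$, and the theory depends on how $\gamma$ changes sign along the integral curves of $\ell$; see \cite{GS,Pn,PP}. We deal with the \emph{neutral} case $\gamma\ge0$.

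Softova \cite{So} obtained an a priori estimate and unique solvability in $W^{2,1}_p$, $1<p<\infty$, for the neutral parabolic problem with $VMO$ coefficients, when no integral curve is trapped in $E$. Her proof follows Winzell \cite{W}. One extends $\ell$ into $\Omega$ and notes that $\partial u/\partial\ell$ solves a Dirichlet problem whose right-hand side contains $D^2u$. To recover $u$, one constructs a family of subdomains moving along the field, proves local estimates uniformly on this family, and solves a Gronwall inequality with advanced argument. Palagachev's later work on the elliptic problem \cite{Pa} also advances step by step along the trajectories.

Here we replace these constructions by one identity. The non-trapping condition gives a function $h$ that increases along $\ell$ on $E$. Take a cut-off function $\chi$ equal to $1$ near $E$, and scale $\ell$ to a field $Z$ with $Zh=\chi$, where $Zu$ stands for $Z\cdot Du$. For every constant $\mu$,
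\begin{equation}\label{key}
(Z+\mu)\big(e^{-\mu h}u\big)=e^{-\mu h}\,Zu+\mu e^{-\mu h}(1-\chi)u .
\end{equation}
On the right, $Zu$ solves a Dirichlet problem and $(1-\chi)u$ solves a regular oblique derivative problem. On the left, $\gamma\ge0$ allows us to invert $Z+\mu$ with norm $O(1/\mu)$. For large $\mu$ this factor absorbs the term with $D^2u$. All estimates are made over the whole of $\Omega$, and from the theory of boundary value problems we quote only the two non-degenerate results.

The Dirichlet problem for the directional derivative, the regularization of $\ell$, and the final Gronwall argument in time are taken over from \cite{W,So}. The function $h$ is an escape function of the kind used by Duistermaat and H\"ormander \cite{DH}, and exponential weights are a familiar way to absorb commutators. Resolvent bounds for transport operators are classical \cite{Ba}, as is the passage from Robin to Dirichlet data by $\partial_\nu+\mu$ in a half-space (see \cite{BF}). What we add is their combination in \eqref{key}.

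We prove the theorems of \cite{So} for all $p\in(1,\infty)$. One hypothesis has to be corrected: for $3/2\le p\le3$, both theorems are false with the compatibility condition as printed there. The correction is stated in Section~\ref{s2} and the counterexamples are in the Appendix.

\section{Statement of the problem and main results}\label{s2}

Let $\partial\Omega\in C^{2,1}$, $Q_\tau=\Omega\times(0,\tau)$, $Q=Q_T$ and $S=\partial\Omega\times(0,T)$. We write $D$ for the gradient in $x$. Given a unit field $\ell(x,t)\in\R^n$ on $S$, we study
\begin{equation}\label{P}
\begin{cases}
\cP u\equiv u_t-a^{ij}(x,t)D_{ij}u=f&\text{a.e. in }Q,\\
u(\cdot,0)=\psi&\text{on }\Omega,\\
\cB u\equiv\ell\cdot Du=\varphi&\text{on }S,
\end{cases}
\end{equation}
where the last two conditions are meant in the sense of traces.

The zero set of $\gamma=\ell\cdot\nu$ is $E=E_0\times[0,T]$. Fix an open set $G\subset\R^n$ containing $E_0$, as small as we like, and put
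\[
\Sigma=(G\cap\Omega)\times(0,T),\qquad S_\Sigma=(G\cap\partial\Omega)\times(0,T).
\]
Let $V^1_p$ be the space of functions with $v,Dv\in L^p$, and set $s_k=(k-1/p)/2$ for $k=1,2$. The hypotheses are as follows.
\begin{enumerate}
\item[$(i)$] $a^{ij}=a^{ji}\in VMO(Q)\cap V^1_\infty(\Sigma)$, and $\lambda|\xi|^2\le a^{ij}\xi_i\xi_j\le\lambda^{-1}|\xi|^2$ a.e.\ in $Q$ for some $\lambda>0$.
\item[$(ii)$] $\ell\in\mathrm{Lip}(S)\cap W^{2,1}_\infty(S_\Sigma)$ and $\gamma\ge0$.
\item[$(iii)$] The data satisfy
\begin{enumerate}
\item[$(iii_a)$] $f\in\cV_p:=L^p(Q)\cap V^1_p(\Sigma)$;
\item[$(iii_b)$] $\psi\in W^{3-2/p}_p(\Omega)$;
\item[$(iii_c)$] $\varphi\in\cW_p:=W^{2s_1,s_1}_p(S)\cap W^{2s_2,s_2}_p(S_\Sigma)$;
\item[$(iii_d)$] $\ell(\cdot,0)\cdot D\psi=\varphi(\cdot,0)$ on $G\cap\partial\Omega$ if $p>3/2$, and on all of $\partial\Omega$ if $p>3$. Moreover $J_p<\infty$, where $J_p=0$ for $p\ne3/2,\,3$ and
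\[
J_{3/2}=\|t^{-2/3}(\varphi-\cB\Psi)\|_{3/2,S_\Sigma},\qquad
J_3=\|t^{-1/3}(\varphi-\cB\Psi)\|_{3,S}.
\]
Here $\Psi$ is the caloric extension of $\psi$ defined in Section~\ref{s4}.
\end{enumerate}
\item[$(iv)$] The integral curves of $\ell(\cdot,t)$ that lie in $E_0$ are non-closed and of finite length.
\end{enumerate}
The field $\ell$ extends continuously to $\overline S$, and the conditions on it are understood for $0\le t\le T$. The same uniformity in $t$ is used in \cite{So}.

For $p<3/2$ and for $p>3$, condition $(iii_d)$ is exactly that of \cite{So}. For $3/2<p\le3$, that paper asks for the equality on $E_0$ only, although its Dirichlet problem for $\partial u/\partial\ell$ requires it near $E_0$. It also omits $J_p$, which is the usual integral form of compatibility at a borderline exponent.

\begin{thm}[A priori estimate]\label{t1}
Let $1<p<\infty$ and assume $(i)$--$(iv)$. Every solution $u\in W^{2,1}_p(Q)$ of \eqref{P} satisfies
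\begin{equation}\label{est}
\|u\|_{W^{2,1}_p(Q)}\le C\big(\|f\|_{\cV_p}+\|\psi\|_{W^{3-2/p}_p(\Omega)}+\|\varphi\|_{\cW_p}+J_p\big).
\end{equation}
The constant depends only on $n,p,\lambda,T,\Omega,G,\ell$, and on the $V^1_\infty(\Sigma)$-norms and $VMO$-moduli of the $a^{ij}$.
\end{thm}

\begin{thm}[Unique strong solvability]\label{t2}
Let $1<p<\infty$ and assume $(i)$--$(iv)$. Then \eqref{P} has exactly one solution $u\in W^{2,1}_p(Q)$.
\end{thm}

By the embedding theorem \cite[Ch.~II, \S3]{LSU}, the solution is H\"older continuous in $\overline Q$ if $p>(n+2)/2$, and so is its gradient if $p>n+2$.

\section{Auxiliary results}\label{s3}

Put
\[
X=\{u\in W^{2,1}_p(Q):u(\cdot,0)=0\},\qquad\|u\|_\tau=\|u\|_{W^{2,1}_p(Q_\tau)} .
\]
For $k=1,2$ let $Y_k$ be the space with norm $\|\phi\|_{W^{2s_k,s_k}_p(S)}+\|t^{-s_k}\phi\|_{p,S}$. Its elements are the functions that keep their regularity when extended by zero to $t<0$. Lipschitz functions are multipliers of $Y_1$. We use three known results.

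\begin{prp}\label{known}
Let $1<p<\infty$, and let $\cP$ be uniformly parabolic with symmetric coefficients in $VMO(Q)$.
\begin{enumerate}
\item[(a)] \emph{Traces} \cite{LSU,DHP}. The map $u\mapsto(u,\partial_\nu u)|_S$ is bounded from $X$ onto $Y_2\times Y_1$ and has a bounded right inverse. For each $\delta>0$ and $u\in X$,
\[
\|u|_S\|_{Y_1}\le\delta\|u\|_T+C_\delta\|u\|_{p,Q}.
\]
\item[(b)] \emph{Dirichlet problem} \cite{BC,DK}. Let $b\in L^\infty(Q)$, $F\in L^p(Q)$ and $\Phi\in X$. There is a unique $w\in X$ with $\cP w+b\cdot Dw=F$ in $Q$ and $w=\Phi$ on $S$, and
\[
\|w\|_\tau\le C(\|F\|_{p,Q_\tau}+\|\Phi\|_T).
\]
\item[(c)] \emph{Regular problem} \cite{Sf,MPS}. Let $m$ be a Lipschitz field with $m\cdot\nu>0$ on $\overline S$, and let $F\in L^p(Q)$, $\phi\in Y_1$. There is a unique $w\in X$ with $\cP w=F$ in $Q$ and $m\cdot Dw=\phi$ on $S$, and
\[
\|w\|_\tau\le C(\|F\|_{p,Q_\tau}+\|\phi\|_{Y_1}).
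\]
\end{enumerate}
In {\rm(b)} and {\rm(c)}, $C$ is independent of $\tau\in(0,T]$, and the estimate holds for any $w\in X$ that solves the problem for $t<\tau$.
\end{prp}

Parts (b) and (c) are usually stated for $\tau=T$ and zero boundary data. Part (a) removes the boundary data. For $\tau<T$, replace $F$ by zero for $t>\tau$, solve in $Q$, and use uniqueness in $Q_\tau$.

Condition $(iv)$ enters only through the next lemma. We may assume $E\neq\emptyset$.

\begin{lem}\label{escape}
There is $h\in C^\infty(\R^{n+1})$ with $\ell\cdot Dh>2$ on $E$.
\end{lem}

\begin{proof}
Extend $\ell$ to a bounded Lipschitz field on $\R^{n+1}$. Let $x_s$ be the trajectory of $\ell(\cdot,t)$ starting at $x$, and let $d=\operatorname{dist}(\cdot,E_0)$. By $(iv)$, for each $(x,t)\in E$ there is $s>0$ with $d(x_s)>0$. Since $E$ is compact, we can always take $s$ less than a fixed number $\kappa$. The function
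\[
h_0(x,t)=\int_0^\kappa(\kappa-s)\,d(x_s)\,ds
\]
is Lipschitz. Differentiating along the flow and integrating by parts gives
\[
\ell\cdot Dh_0=q:=\int_0^\kappa d(x_s)\,ds-\kappa\,d(x)\quad\text{a.e.}
\]
The function $q$ is continuous, and positive on $E$. If $\rho_\delta$ is a mollifier, then
\[
|\ell\cdot D(h_0*\rho_\delta)-q*\rho_\delta|\le\delta\,\mathrm{Lip}(\ell)\,\|Dh_0\|_\infty .
\]
So a large multiple of $h_0*\rho_\delta$, with $\delta$ small, has the required property.
\end{proof}

From now on $\ell$ and $\nu$ are extended as constants along the normals. On a small enough neighbourhood $G'\subset G$ of $E_0$, these extensions belong to $W^{2,1}_\infty$ and $\ell\cdot Dh\ge2$ for $0\le t\le T$. Choose $\eta,\chi,\zeta\in C_0^\infty(G')$ with values in $[0,1]$ such that
\[
\eta=1\text{ near }E_0,\qquad\chi=1\text{ near }\supp\eta,\qquad\zeta=1\text{ near }\supp\chi .
\]
Fix $\eps_0>0$ so small that $\ell_\eps:=\ell+\eps\eta\nu$ satisfies $\ell_\eps\cdot Dh\ge1$ on $G'\times[0,T]$ for $0\le\eps\le\eps_0$. Note that $\ell_\eps\cdot\nu>0$ on $\overline S$ when $\eps>0$. Define
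\[
Z=\frac{\chi\,\ell_\eps}{\ell_\eps\cdot Dh},
\]
extended by zero outside $G'$. This field is bounded in $W^{2,1}_\infty(\R^n\times(0,T))$ uniformly in $\eps$, and
\[
Z\cdot\nu\ge0\ \text{ on }S,\qquad Zh=\chi .
\]
The second property gives \eqref{key}. The first gives the following lemma. \emph{All constants below are independent of $\eps$ and $\tau$.}

\begin{lem}\label{transport}
There are $\mu_0$ and $C$ with the following property. If $\mu\ge\mu_0$, and both $v$ and $g=(Z+\mu)v$ belong to $X$, then $\mu\|v\|_\tau\le C\|g\|_\tau$.
\end{lem}

\begin{proof}
For $s\ge0$ let $\Theta_s(x,t)=(e^{-sZ(\cdot,t)}x,\,t)$ be the backward flow of $Z$. It maps $\overline\Omega\times\{t\}$ into itself. Indeed, this is clear for a field with $Z\cdot\nu>0$, and our $Z$ is a limit of such fields. Being a homeomorphism in $x$, $\Theta_s$ therefore maps $Q_\tau$ into $Q_\tau$.

By the variational equations, $|D\Theta_s|$, $|D^2\Theta_s|$, $|\partial_t\Theta_s|$ and the reciprocal of the Jacobian are bounded by $Ce^{Cs}$. The chain rule then gives a constant $c>0$ such that
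\[
\|w\circ\Theta_s\|_\tau\le Ce^{cs}\|w\|_\tau\qquad(w\in X).
\]
We have $\frac{d}{ds}(e^{-\mu s}v\circ\Theta_s)=-e^{-\mu s}g\circ\Theta_s$ in $L^p(Q_\tau)$. Hence, for $\mu\ge2c$,
\[
v=\int_0^\infty e^{-\mu s}\,g\circ\Theta_s\,ds,\qquad\|v\|_\tau\le\frac{C}{\mu-c}\|g\|_\tau\le\frac{2C}{\mu}\|g\|_\tau .\qedhere
\]
\end{proof}

The last lemma justifies differentiating the equation along $Z$. Put
\[
\tilde a^{ij}=\zeta a^{ij}+(1-\zeta)\delta^{ij},\qquad\cA w=w_t-D_i(\tilde a^{ij}D_jw).
\]
Since $\tilde a^{ij}\in VMO(Q)\cap V^1_\infty(Q)$, Proposition~\ref{known}(b) applies to $\cA$, and also to its adjoint after reversing time.

\begin{lem}\label{reg}
Let $u\in X$ and $f=\cP u\in\cV_p$, and suppose that $Zu=\Phi$ on $S$ for some $\Phi\in X$. Then $Zu\in X$ and
\begin{equation}\label{comm}
\cA(Zu)=Zf+Ru,\qquad\text{where }\ |Ru|\le C(|Du|+|D^2u|).
\end{equation}
\end{lem}

\begin{proof}
Near $\supp Z$ we have $\tilde a^{ij}=a^{ij}$. So for smooth $u$ the product rule gives $\cA(Zu)=Z(\cP u)+Ru$, with
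\begin{align*}
Ru={}&Z_t\cdot Du+(Za^{ij})D_{ij}u-(D_ia^{ij})D_j(Zu)\\
&-a^{ij}\big(2D_iZ\cdot DD_ju+D_{ij}Z\cdot Du\big).
\end{align*}
Smooth functions are dense in $X$. Thus for every $u\in X$ and $\xi\in C_0^\infty(\Omega\times[0,T))$,
\[
\int_Q\big(-(Zu)\xi_t+\tilde a^{ij}D_j(Zu)D_i\xi\big)=\int_Q\big(-(\cP u)\operatorname{div}(\xi Z)+\xi Ru\big).
\]
For the given $u$, the right-hand side equals $\int_Q(Zf+Ru)\xi$, and $Zf+Ru\in L^p(Q)$.

Let $W\in X$ solve $\cA W=Zf+Ru$ with $W=\Phi$ on $S$. The difference $e=Zu-W$ lies in $V^1_p(Q)$, vanishes on $S$, and satisfies
\[
\int_Q(-e\,\xi_t+\tilde a^{ij}D_je\,D_i\xi)=0 .
\]
Only first derivatives of $\xi$ occur here. By density, the identity therefore holds for all $\xi\in W^{2,1}_{p'}(Q)$, $p'=p/(p-1)$, that vanish on $S$ and at $t=T$. For such $\xi$ it reads $\int_Qe\,(\xi_t+D_j(\tilde a^{ij}D_i\xi))=0$. By Proposition~\ref{known}(b), the expression in brackets can be any element of $L^{p'}(Q)$. Hence $e=0$.
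\end{proof}

\section{Cauchy problem}\label{s4}

We reduce \eqref{P} to the case $\psi=0$. Extend $\psi$ to $W^{3-2/p}_p(\R^n)$ by a bounded extension operator, and let $\Psi$ be the heat potential of the extension. The estimates of \cite[Ch.~IV, \S3]{LSU}, applied to $\psi$ and $D\psi$, give
\[
\|\Psi\|_{W^{2,1}_p(Q)}+\|D\Psi\|_{W^{2,1}_p(Q)}\le C\|\psi\|_{W^{3-2/p}_p(\Omega)} .
\]
The function $u-\Psi$ has zero initial value. Its other data are $f-\cP\Psi\in\cV_p$ and $\phi=\varphi-\cB\Psi$. We have $\phi\in W^{2s_1,s_1}_p(S)$. We also have $\chi\phi\in W^{2s_2,s_2}_p(S)$, because $\chi\cB\Psi$ is the trace of $\chi\ell\cdot D\Psi\in W^{2,1}_p(Q)$.

Recall Hardy's inequality \cite[\S1.4.4]{Gr}: for $0<s<1$,
\[
\|t^{-s}g\|_{p,(0,T)}\le C\|g\|_{W^s_p(0,T)}\quad\text{if }sp<1,\text{ or if }sp>1\text{ and }g(0)=0 .
\]
Here $s_1p=1$ exactly when $p=3$, and $s_2p=1$ exactly when $p=3/2$. In those two cases $J_p$ supplies the weighted bound. Hence $(iii_d)$ yields $\phi\in Y_1$ and $\chi\phi\in Y_2$. Writing $f$ again for $f-\cP\Psi$, we find that
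\begin{equation}\label{M}
M:=\|f\|_{\cV_p}+\|\phi\|_{Y_1}+\|\chi\phi\|_{Y_2}
\end{equation}
is bounded by the right-hand side of \eqref{est}. It remains to study the case $\eps=0$ of the problem
\begin{equation}\label{Pe}
u\in X,\qquad\cP u=f\ \text{ in }Q,\qquad\ell_\eps\cdot Du=\phi\ \text{ on }S .
\end{equation}

\section{A priori estimates}\label{s5}

By Section~\ref{s4}, Theorem~\ref{t1} is the case $\eps=0$ of the following statement.

\begin{prp}\label{main}
Let $0\le\eps\le\eps_0$ and $M<\infty$. Every solution of \eqref{Pe} satisfies $\|u\|_T\le CM$.
\end{prp}

\begin{proof}
Fix $\tau\in(0,T]$. Let $\hat u(x,t)=u(x,(\tau-|t-\tau|)_+)$ be the reflection of $u$ across $t=\tau$. Then $\hat u\in X$, $\hat u=u$ in $Q_\tau$, $\|\hat u\|_T\le2\|u\|_\tau$ and $\|\hat u\|_{p,Q}\le2\|u\|_{p,Q_\tau}$. We collect the data and the lower order terms in
\[
N=M+\|u\|_{V^1_p(Q_\tau)}+\|\hat u|_S\|_{Y_1}.
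\]
For $\mu\ge\mu_0$ put $v=e^{-\mu h}u$ and $w=e^{-\mu h}Zu$. Constants that may depend on $\mu$ are written $C_\mu$. We first estimate the two terms on the right of \eqref{key}.

\smallskip
\emph{Step 1: the regular problem.} We have $|\cP((1-\chi)u)|\le|f|+C(|u|+|Du|)$. Since $\eta=0$ on $\supp(1-\chi)$, on the lateral boundary we have, for $t<\tau$,
\[
\ell_{\eps_0}\cdot D\big((1-\chi)u\big)=(1-\chi)\phi-(\ell\cdot D\chi)\hat u .
\]
Proposition~\ref{known}(c), with $m=\ell_{\eps_0}$, gives
\begin{equation}\label{e1}
\|(1-\chi)u\|_\tau\le CN .
\end{equation}

\emph{Step 2: the Dirichlet problem.} On $S$ we have $Zu=\chi\phi/(\ell_\eps\cdot Dh)$. Extend $\chi\phi$ to an element of $X$ by Proposition~\ref{known}(a), and multiply it by $\zeta/(\ell_\eps\cdot Dh)$. This gives $\Phi\in X$ with $Zu=\Phi$ on $S$ and $\|\Phi\|_T\le CM$. By Lemma~\ref{reg}, $w\in X$.

The product rule gives $e^{-\mu h}|D^2u|\le|D^2v|+C_\mu(|u|+|Du|)$, and so \eqref{comm} implies
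\[
|\cA w|\le C|D^2v|+C_\mu\big(|Zf|+|u|+|Du|+|w|+|Dw|\big).
\]
The constant in front of $|D^2v|$ does not depend on $\mu$, and neither does the operator $\cA$. Therefore Proposition~\ref{known}(b) yields
\[
\|w\|_\tau\le C\|v\|_\tau+C_\mu\big(N+\|w\|_{V^1_p(Q_\tau)}\big).
\]
Interpolation in $x$ gives $\|w\|_{V^1_p(Q_\tau)}\le\delta\|w\|_\tau+C_\delta\|w\|_{p,Q_\tau}$, while $\|w\|_{p,Q_\tau}\le C_\mu N$. Taking $\delta=\delta(\mu)$ small, we obtain
\begin{equation}\label{e2}
\|w\|_\tau\le C\|v\|_\tau+C_\mu N .
\end{equation}

\emph{Step 3: choice of $\mu$.} By \eqref{key}, $(Z+\mu)v=w+\mu e^{-\mu h}(1-\chi)u\in X$. Lemma~\ref{transport}, \eqref{e1} and \eqref{e2} give
\[
\mu\|v\|_\tau\le C_1\|v\|_\tau+C_\mu N ,
\]
with $C_1$ independent of $\mu$. Fix $\mu=\max(\mu_0,2C_1)$. Then $\|u\|_\tau\le C\|v\|_\tau\le CN$.

\smallskip
\emph{Step 4: lower order terms.} By interpolation in $x$ and Proposition~\ref{known}(a), applied to $\hat u$, we have $N\le M+\delta\|u\|_\tau+C_\delta\|u\|_{p,Q_\tau}$ for any $\delta>0$. Hence
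\begin{equation}\label{e3}
\|u\|_\tau\le C(M+\|u\|_{p,Q_\tau}),\qquad0<\tau\le T .
\end{equation}
Since $u(\cdot,0)=0$, it follows that
\[
\|u(\cdot,\tau)\|^p_{p,\Omega}\le T^{p-1}\|u_t\|^p_{p,Q_\tau}\le CM^p+C\int_0^\tau\|u(\cdot,t)\|^p_{p,\Omega}\,dt .
\]
Gronwall's inequality gives $\|u\|_{p,Q}\le CM$, and \eqref{e3} with $\tau=T$ completes the proof.
\end{proof}

\section{Unique solvability}\label{s6}

\begin{proof}[Proof of Theorem~\ref{t2}]
Uniqueness follows from Theorem~\ref{t1}. For existence, let $0<\eps\le\eps_0$. Problem \eqref{Pe} is then regular, so it has a solution $u^\eps$ by Proposition~\ref{known}(c). By Proposition~\ref{main}, $\|u^\eps\|_T\le CM$. Along a sequence $\eps\to0$, the $u^\eps$ converge weakly in $X$ to some $u$.

The operators $\cP:X\to L^p(Q)$ and $\cB:X\to L^p(S)$ are bounded, hence weakly continuous. Moreover $\cP u^\eps=f$, and
\[
\cB u^\eps=\phi-\eps\eta\,\partial_\nu u^\eps\longrightarrow\phi\quad\text{in }L^p(S).
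\]
Thus $u$ solves \eqref{Pe} with $\eps=0$, and $u+\Psi$ solves \eqref{P}.
\end{proof}

\section*{Appendix. The compatibility condition}

This appendix is not used in the proofs. It shows that for each $p\in[3/2,3]$, both theorems fail if compatibility is required on $E_0$ only and $J_p$ is omitted. Let $\cP$ be the heat operator, $T=1$, $f=0$ and $\psi=0$.

Take a smooth domain whose boundary is flat near the cube $K=[-1,1]^{n-1}\times\{0\}$. Choose $\beta,g\in C^\infty(\partial\Omega)$ as follows. The function $\beta$ is supported in the flat part and equals $1$ on $K$. The function $g$ equals $\exp(-x_2^{-8})$ on $K$ and is positive off $K$. Put
\[
r=(\beta^2+g^2)^{1/2},\qquad\ell=(\beta e_1+g\nu)/r .
\]
Then $E_0=K\cap\{x_2=0\}$, and $(i)$, $(ii)$, $(iv)$ hold.

Suppose that $u\in X$ and $\cB u=\omega(x_2)/r$. On $K\times(0,1)$ this means $D_1u+g\,\partial_\nu u=\omega(x_2)$. Testing in $x_1$ with a fixed function in $C_0^\infty(-1,1)$ of integral $1$ gives
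\[
|\omega(x_2)|^p\le C\int_{-1}^1\big(|u|^p+g^p|\partial_\nu u|^p\big)\,dx_1 .
\]
Multiply by $t^{1/2-p}$ and integrate over $g^2<t<1$ and over the remaining variables. In this range $t^{1/2-p}\ge t^{-1}$ and $g^pt^{1/2-p}\le t^{(1-p)/2}$. By Proposition~\ref{known}(a),
\[
\int_{-1}^1|\omega(x_2)|^p\,x_2^{-8}\,dx_2\le C\big(\|u\|^p_{Y_2}+\|\partial_\nu u\|^p_{Y_1}\big)\le C\|u\|_T^p .
\]

For $\omega=x_2^2$ the left-hand side is infinite. These data are smooth and compatible on $E_0$, yet there is \emph{no solution} for any $p\in[3/2,3]$.

The \emph{estimate} fails as well. For $3/2\le p<3$ take $\omega_k=x_2^2\,\theta(kx_2)$, where $\theta$ is smooth, $\theta=0$ near $0$, and $\theta=1$ outside $(-1,1)$. Theorem~\ref{t2}, applied with a smaller $G$ for each $k$, gives solutions $u_k$. Their data are bounded in $C^2$, but $\|u_k\|_T\to\infty$ by the last inequality.

For $p=3$ take $\varphi_k=b(x)\min(kt,1)$, where $b\not\equiv0$ is smooth on $\partial\Omega$ and vanishes in $G$. These data are bounded in $\cW_3$, because the $W^{1/3}_3(0,\infty)$-seminorm is invariant under dilations. The solutions $u_k$ exist by Theorem~\ref{t2}, and Proposition~\ref{known}(a) gives $C\|u_k\|_T\ge\|t^{-1/3}\varphi_k\|_{3,S}\to\infty$.

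\begin{thebibliography}{99}

\bibitem{Ba} Bardos, C. Probl\`emes aux limites pour les \'equations aux d\'eriv\'ees partielles du premier ordre \`a coefficients r\'eels; th\'eor\`emes d'approximation; application \`a l'\'equation de transport, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 1970}, {\it 3}, 185--233.

\bibitem{BF} Bondurant, J.D.; Fulling, S.A. The Dirichlet-to-Robin transform, arXiv:math-ph/0408054.

\bibitem{BC} Bramanti, M.; Cerutti, M.C. $W^{1,2}_p$ solvability for the Cauchy--Dirichlet problem for parabolic equations with VMO coefficients, Comm. Partial Differential Equations {\bf 1993}, {\it 18}, 1735--1763.

\bibitem{DHP} Denk, R.; Hieber, M.; Pr\"uss, J. Optimal $L^p$-$L^q$-estimates for parabolic boundary value problems with inhomogeneous data, Math. Z. {\bf 2007}, {\it 257}, 193--224.

\bibitem{DK} Dong, H.; Kim, D. On the $L_p$-solvability of higher order parabolic and elliptic systems with BMO coefficients, Arch. Ration. Mech. Anal. {\bf 2011}, {\it 199}, 889--941.

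\bibitem{DH} Duistermaat, J.J.; H\"ormander, L. Fourier integral operators II, Acta Math. {\bf 1972}, {\it 128}, 183--269.

\bibitem{Gr} Grisvard, P. {\em Elliptic Problems in Nonsmooth Domains}, Pitman, Boston, 1985.

\bibitem{GS} Guan, P.; Sawyer, E. Regularity estimates for the oblique derivative problem, Ann. of Math. (2) {\bf 1993}, {\it 137}, 1--70.

\bibitem{LSU} Ladyzhenskaya, O.A.; Solonnikov, V.A.; Ural'tseva, N.N. {\em Linear and Quasilinear Equations of Parabolic Type}, Amer. Math. Soc., Providence, 1968.

\bibitem{MPS} Maugeri, A.; Palagachev, D.K.; Softova, L.G. {\em Elliptic and Parabolic Equations with Discontinuous Coefficients}, Wiley-VCH, Berlin, 2000.

\bibitem{Pa} Palagachev, D.K. $W^{2,p}$-a priori estimates for the neutral Poincar\'e problem, arXiv:1110.2469.

\bibitem{Pn} Paneah, B.P. {\em The Oblique Derivative Problem. The Poincar\'e Problem}, Wiley-VCH, Berlin, 2000.

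\bibitem{PP} Popivanov, P.R.; Palagachev, D.K. {\em The Degenerate Oblique Derivative Problem for Elliptic and Parabolic Equations}, Akademie-Verlag, Berlin, 1997.

\bibitem{Sf} Softova, L.G. Oblique derivative problem for parabolic operators with $VMO$ coefficients, Manuscripta Math. {\bf 2000}, {\it 103}, 203--220.

\bibitem{So} Softova, L.G. $W^{2,1}_p$ solvability for parabolic Poincar\'e problem, arXiv:math/0307377. (Our remarks refer to this version.)

\bibitem{W} Winzell, B. A boundary value problem with an oblique derivative, Comm. Partial Differential Equations {\bf 1981}, {\it 6}, 305--328.

\end{thebibliography}

\end{document}
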